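\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=28mm,top=21mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hL}[2]{H^{#1,#2}_{(2)}}
\newcommand{\hE}[1]{H^{#1}_{(2)}}
\setlist[enumerate]{leftmargin=2.7em,topsep=.4em,itemsep=.1em,parsep=0pt}
\title[Diagonal $L^2$ cohomology via the Euler sequence]{Diagonal $L^2$ Dolbeault cohomology in projective space via the Euler sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
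\begin{document}
\raggedbottom

\begin{abstract}
Takakura has shown that the positive diagonal $L^2$ Dolbeault cohomology groups of a pseudoconvex domain $\Omega\subsetneq\PP^n$ vanish exactly when its complement is not locally polar, or equivalently not locally pluripolar. We give a simpler proof. By the Euler sequence these groups are all isomorphic, and in top degree the $\dbar$-equation is solved by Dirichlet's principle. The equivalence of polarity and pluripolarity comes from an integration by parts.
\end{abstract}
\maketitle

\section{Introduction}

Let $\omega$ be the Fubini--Study form on $\PP^n$, scaled so that $\int_{\PP^n}\omega^n=1$, and let $\Omega\subset\PP^n$ be a domain. For a holomorphic vector bundle $E$ on $\PP^n$, put
\[
 \DD^q(E)=\{u\in L^2_{0,q}(\Omega,E):\dbar u\in L^2_{0,q+1}(\Omega,E)\},
\]
where $\dbar$ acts on distributions in $\Omega$. Norms are computed with $\omega$ and a smooth Hermitian metric on $E$ over all of $\PP^n$. Neither this metric nor the scaling of $\omega$ affects the spaces. We denote the cohomology of the complex $(\DD^\bullet(E),\dbar)$ by $\hE q(E)$, without taking the closure of the image. The $L^2$ Dolbeault groups of $\Omega$ are
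\[
 \hL pq(\Omega)=\hE q(\Lambda^p),\qquad \Lambda^p=\textstyle\bigwedge^pT^*_{\PP^n}.
\]

Suppose that $\Omega\ne\PP^n$ is pseudoconvex. Then the groups with $q>0$ vanish if $\partial\Omega$ is $C^2$, by Henkin and Iordan \cite{HI}, or merely Lipschitz, by Fu and Shaw \cite{FS}. For arbitrary boundaries there are three cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The groups with $p<q$ still vanish \cite[Corollary~2.3]{Tak}.
\item Those with $p>q$ need not. Shaw \cite{Shaw} found that $\hL21$ of the Hartogs triangle in $\PP^2$ is not even Hausdorff.
\item On the diagonal, J.~Chen \cite{Chen} proved that $\hL11$ vanishes for projective Hartogs triangles, which answered a question of Shaw. Takakura \cite{Tak} then settled the diagonal case for every $\Omega$.
\end{enumerate}

Takakura's criterion concerns the size of the complement. A set is \emph{locally polar} if, in a coordinate ball around each of its points, it lies in the $-\infty$ locus of a subharmonic function $v\not\equiv-\infty$. It is \emph{locally pluripolar} if $v$ can be taken plurisubharmonic.

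\begin{theorem}[Takakura {\cite[Theorem~1.1]{Tak}}]\label{thm:main}
For a pseudoconvex domain $\Omega\subsetneq\PP^n$ with complement $K$, each of the following statements implies the others.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $K$ is not locally polar.
 \item $K$ is not locally pluripolar.
 \item At least one of the groups $\hL11(\Omega),\dots,\hL nn(\Omega)$ is zero.
 \item All of the groups $\hL11(\Omega),\dots,\hL nn(\Omega)$ are zero.
\end{enumerate}
\end{theorem}

The proof in \cite{Tak}, the only one we know of, treats each $p$ directly. It diagonalizes the curvature operator on $(p,p)$-forms, applies Demailly's theorem for semipositive vector bundles, and handles the kernel of the curvature with a Poisson equation. The obstruction to that equation is removed with a nonextendable $L^2$ holomorphic function, obtained from Sadullaev's slicing theorem, Björn's removability theorem and the Ohsawa--Takegoshi theorem. The equivalence of (i) and (ii) is quoted from Sadullaev \cite{Sad}.

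We need neither the curvature computation nor the holomorphic function. Our main observation is that
\[
 \hL11(\Omega)\simeq\hL22(\Omega)\simeq\dots\simeq\hL nn(\Omega),
\]
by the Euler sequence and Hörmander's theorem for positive line bundles (Lemma~\ref{lem:shift}). The last group is governed by the Poincaré inequality for functions (Lemma~\ref{lem:top}). These two short lemmas give the equivalence of (i), (iii) and (iv), so they finish the proof if Sadullaev's theorem is quoted as in \cite{Tak}. To avoid that theorem as well, we prove the required case in Lemma~\ref{lem:pluri}.

\subsection*{Attribution}
Shifting degrees along the Euler sequence is the classical way to compute the cohomology of $\PP^n$ itself; see \cite[Chapter~I, \S1.1]{OSS}. Lemma~\ref{lem:top} is a standard argument of $L^2$ Serre duality type \cite{CS}. For planar domains, the link between $\dbar$ and the Poincaré inequality appears in Gallagher, Lebl and Ramachandran \cite{GLR}. The primitive $i\partial v\wedge\omega^{n-1}$ also occurs in \cite{Tak}, and the cut-off argument is the usual one for removable singularities; compare \cite[Lemme~6.9]{Dem82}. The conclusion of Lemma~\ref{lem:pluri} is due to Sadullaev. Our proof of it adapts the familiar computation behind the concavity of the Monge--Ampère energy \cite{BBGZ}.

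\section{Preliminaries}

In Sections~2 and~3, $\Omega$ and $K$ are as in Theorem~\ref{thm:main}. Pseudoconvexity is used only through the solution of the Levi problem in $\PP^n$ by Fujita \cite{Fujita} and Takeuchi \cite{Takeuchi}: the domain $\Omega$ is Stein.

\subsection{Hörmander's theorem}

We use the following standard form of the $L^2$ existence theorem \cite[Théorème~4.1]{Dem82}.

\begin{theorem}\label{thm:hormander}
Let $Y$ be an $n$-dimensional Stein manifold with a Kähler form $\omega$, possibly incomplete. Let $L$ be a Hermitian holomorphic line bundle with $i\Theta(L)\ge c\,\omega$ for a constant $c>0$. Then every $\dbar$-closed $f\in L^2_{n,q}(Y,L)$ with $q\ge1$ equals $\dbar u$ for some $u\in L^2_{n,q-1}(Y,L)$.
\end{theorem}

\begin{corollary}\label{cor:line}
If $p\le n$ and $q\ge1$, then $\hE q(\OO(-p))=0$.
\end{corollary}
\begin{proof}
We have $\OO(-p)\simeq\Lambda^n\otimes\OO(n+1-p)$, and the curvature of $\OO(n+1-p)$ is a positive constant multiple of $\omega$.
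\end{proof}

\subsection{Polar sets}

Write $dd^c=i\partial\dbar$. For real functions $u,v\in W^{1,2}(\PP^n)$ put
\[
 \EE(u,v)=\int_{\PP^n}du\wedge d^cv\wedge\omega^{n-1},\qquad \EE(u)=\EE(u,u).
\]
This is the Dirichlet form, up to a positive constant. If $u$ is smooth, it equals $-\int u\,dd^cv\wedge\omega^{n-1}$. By a \emph{cut-off sequence} we mean a sequence
\[
 \varphi_k\in C_c^\infty(\Omega),\qquad 0\le\varphi_k\le1,\qquad \varphi_k\to1\ \text{ in }W^{1,2}(\PP^n).
\]

Classically, a compact set $C\subset\mathbb R^{2n}$ is polar if and only if it has capacity zero \cite[Chapter~2 and Theorem~10.1]{HKM}. This means that, for any open $U\supset C$, there are $\eta_k\in C_c^\infty(U)$ with $0\le\eta_k\le1$, $\eta_k=1$ near $C$, and $\eta_k\to0$ in $W^{1,2}$. On $\PP^n$ it reads as follows.

\begin{lemma}\label{lem:polar}
The set $K$ is locally polar if and only if a cut-off sequence exists.
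\end{lemma}
\begin{proof}
If $K$ is locally polar, it is a finite union of compact polar subsets $C_j$ of coordinate balls. Choose $\eta_{j,k}$ for $C_j$ as above and put $\varphi_k=\prod_j(1-\eta_{j,k})$. Conversely, given $(\varphi_k)$, let $\zeta$ be a bump function in a chart that equals $1$ near a closed ball $B$. The functions $\zeta(1-\varphi_k)$ show that $K\cap B$ has capacity zero.
\end{proof}

\subsection{Extremal functions}

This subsection is needed only for condition (ii). A function $V$ on $\PP^n$ is \emph{$\omega$-psh} if it is locally the sum of a smooth and a plurisubharmonic function, and $\omega_V:=\omega+dd^cV\ge0$. A bounded $\omega$-psh function lies in $W^{1,2}$, and the powers $\omega_V^j$ are closed positive currents, defined by Bedford and Taylor \cite{BT}. If $S$ is a closed positive $(n-1,n-1)$-current on a neighborhood of the support of such a function $V$, integration by parts gives
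\begin{equation}\label{eq:parts}
 -\int V\,dd^cV\wedge S=\int dV\wedge d^cV\wedge S\ge0 .
\end{equation}

For a Borel set $A\subset\PP^n$, let $V_A$ be the upper semicontinuous regularization of
\[
 \sup\{u: u\text{ is $\omega$-psh and }u\le0\text{ on }A\}.
\]
Clearly $0\le V_{A'}\le V_A$ when $A\subset A'$. We recall the basic properties of this function from Guedj and Zeriahi \cite[Theorem~5.2]{GZ}. They involve no pseudoconvexity.

\begin{theorem}\label{thm:extremal}
If $A$ is not locally pluripolar, then $V_A$ is bounded and $\omega$-psh, $V_A=0$ in the interior of $A$, and $\omega_{V_A}^n=0$ outside $\overline A$.
\end{theorem}

\section{Proof of the Main Theorem}

\begin{lemma}\label{lem:shift}
For $1\le p\le n$ and $2\le q\le n$ we have $\hL{p-1}{q-1}(\Omega)\simeq\hL pq(\Omega)$.
\end{lemma}
\begin{proof}
The $p$th exterior power of the Euler sequence $0\to\Lambda^1\to\OO(-1)^{\oplus(n+1)}\to\OO\to0$ is an exact sequence of holomorphic vector bundles on $\PP^n$,
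\[
 0\longrightarrow\Lambda^p\longrightarrow F\longrightarrow\Lambda^{p-1}\longrightarrow0,
 \qquad F=\OO(-p)^{\oplus\binom{n+1}p}.
\]
It splits smoothly over $\PP^n$. Any smooth bundle map $s$ over $\PP^n$ preserves the spaces $\DD^j$, because $\dbar(su)=s\,\dbar u+\dbar s\wedge u$ and both $s$ and $\dbar s$ are bounded. The splitting therefore shows that the sequence of complexes
\[
 0\longrightarrow\DD^\bullet(\Lambda^p)\longrightarrow\DD^\bullet(F)\longrightarrow\DD^\bullet(\Lambda^{p-1})\longrightarrow0
\]
is exact in each degree. Its long exact sequence contains
\[
 \hE{q-1}(F)\longrightarrow\hL{p-1}{q-1}(\Omega)\longrightarrow\hL pq(\Omega)\longrightarrow\hE q(F),
\]
and the two outer groups vanish by Corollary~\ref{cor:line}.
\end{proof}

\begin{lemma}\label{lem:top}
We have $\hL nn(\Omega)=0$ if and only if there is no cut-off sequence.
\end{lemma}
\begin{proof}
If $\hL nn(\Omega)=0$, then $\omega^n=\dbar u$ on $\Omega$ with $u\in L^2_{n,n-1}(\Omega)$. A cut-off sequence would give
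\[
 1=\lim_k\int_\Omega\varphi_k\,\omega^n=-\lim_k\int_\Omega\dbar\varphi_k\wedge u=0 .
\]

Conversely, assume that there is no cut-off sequence. Then there is a constant $C$ with
\begin{equation}\label{eq:poincare}
 \int\varphi^2\,\omega^n\le C\,\EE(\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\Omega,\mathbb R).
\end{equation}
Otherwise we could find $\varphi_k\in C_c^\infty(\Omega,\mathbb R)$ with $\int\varphi_k^2\,\omega^n=1$ and $\EE(\varphi_k)\to0$. By Rellich's theorem on $\PP^n$, a subsequence would converge in $W^{1,2}(\PP^n)$ to one of the constants $\pm1$. Along it, $\sin^2(\pi\varphi_k/2)$ would be a cut-off sequence.

By \eqref{eq:poincare}, the closure of $C_c^\infty(\Omega,\mathbb R)$ in $W^{1,2}(\PP^n)$ is a Hilbert space with inner product $\EE$. Given a real $a\in L^2(\Omega)$, the Riesz representation theorem yields $v$ in this space with $\EE(\varphi,v)=\int\varphi\,a\,\omega^n$ for all $\varphi\in C_c^\infty(\Omega,\mathbb R)$. In other words,
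\[
 a\,\omega^n=-dd^cv\wedge\omega^{n-1}=\dbar\bigl(i\partial v\wedge\omega^{n-1}\bigr)\qquad\text{on }\Omega,
\]
and $i\partial v\wedge\omega^{n-1}$ is square-integrable. By linearity, every form in $L^2_{n,n}(\Omega)$ has an $L^2$ primitive.
\end{proof}

It remains to bring in pluripolarity.

\begin{lemma}\label{lem:pluri}
If $K$ is not locally pluripolar, there is no cut-off sequence.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:extremal}, $M=\sup V_K$ is finite. We show that every $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ satisfies
\begin{equation}\label{eq:gap}
 \int\varphi\,\omega^n\le1-\frac1{2n}+\sqrt{M\,\EE(\varphi)} .
\end{equation}
This suffices, since a cut-off sequence has $\int\varphi_k\,\omega^n\to1$ and $\EE(\varphi_k)\to0$.

Let $\psi\ge0$ be a smooth plurisubharmonic exhaustion of $\Omega$, scaled so that $\psi\le1/(2n)$ on the support of $\varphi$. Put $\chi=\max(1-\psi,0)$ on $\Omega$ and $\chi=0$ on $K$, so that $\varphi\le\chi+1/(2n)$. Let $V=V_A$, where $A=\PP^n\setminus\{\psi\le1\}$. This set is open and contains $K$. Hence $0\le V\le M$, the support of $V$ lies in the compact set $\{\psi\le1\}\subset\Omega$, and $\chi\,\omega_V^n=0$.

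Consider the probability measure $\mu=\omega_V\wedge\omega^{n-1}$. Dividing $x^n-nxy^{n-1}+(n-1)y^n$ by $(x-y)^2$ gives
\[
 \omega_V^n-n\mu+(n-1)\,\omega^n=(dd^cV)^2\wedge T,\qquad
 T=\sum_{j=0}^{n-2}(n-1-j)\,\omega_V^j\wedge\omega^{n-2-j}.
\]
The current $T$ is closed and positive, and is zero if $n=1$. Integrate this identity against $\chi$. As $\chi=1-\psi$ on the support of $V$, we get
\[
 (n-1)\int\chi\,\omega^n-n\int\chi\,d\mu
 =\int_\Omega(1-\psi)\,(dd^cV)^2\wedge T
 =-\int_\Omega V\,dd^cV\wedge dd^c\psi\wedge T .
\]
The right side is nonnegative by \eqref{eq:parts} with $S=dd^c\psi\wedge T$. Thus $\int\chi\,d\mu\le1-1/n$, and so $\int\varphi\,d\mu\le1-1/(2n)$.

Finally, \eqref{eq:parts} with $S=\omega^{n-1}$ gives $\EE(V)=\int V\omega^n-\int V\,d\mu\le M$. By the Cauchy--Schwarz inequality,
\[
 \int\varphi\,\omega^n-\int\varphi\,d\mu=\EE(\varphi,V)\le\sqrt{M\,\EE(\varphi)},
\]
and \eqref{eq:gap} follows.
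\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:shift}, each of (iii) and (iv) is equivalent to $\hL nn(\Omega)=0$. By Lemmas~\ref{lem:top} and~\ref{lem:polar}, this is equivalent to (i). Condition (i) implies (ii) because plurisubharmonic functions are subharmonic. Condition (ii) implies (i) by Lemmas~\ref{lem:pluri} and~\ref{lem:polar}.
\end{proof}

\section{Examples}

\begin{example}[Projective Hartogs triangles]
Let $n\ge2$ and $\mathbb H_n=\{|Z_{n-1}|<|Z_n|\}\subset\PP^n$. This Stein domain has a complement of positive volume, so it admits no cut-off sequence. Lemmas~\ref{lem:shift} and~\ref{lem:top} alone therefore give $\hL pp(\mathbb H_n)=0$ for $1\le p\le n$, which includes J.~Chen's answer to Shaw's question. Lemma~\ref{lem:shift} also applies off the diagonal. The group $\hL21(\mathbb H_n)$ is infinite-dimensional \cite[Theorem~1.5]{Chen}, and hence so is $\hL{q+1}q(\mathbb H_n)$ for every $1\le q\le n-1$.
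\end{example}

\begin{example}[Domains that are not pseudoconvex]
The proofs of Lemmas~\ref{lem:polar} and~\ref{lem:top} work for any domain in $\PP^n$. For $n\ge2$, the other two lemmas can fail without pseudoconvexity.
\begin{itemize}[leftmargin=1.6em]
\item Let $K$ be a closed ball in $\CC^n$ and $\Omega=\PP^n\setminus K$. Then $\hL nn(\Omega)=0$, but $\hL11(\Omega)\ne0$. Indeed, a $(1,0)$-form $u$ with $\dbar u=\omega$ on $\Omega$ would be smooth. Stokes' theorem would then give $\int_\ell\omega=0$ for a projective line $\ell$ at infinity.
\item Let $K=\mathbb{RP}^n\subset\PP^n$. This submanifold has real codimension at least two, so it is locally polar and its complement has a cut-off sequence. It is not locally pluripolar, since no nonempty open subset of $\mathbb R^n$ is pluripolar in $\CC^n$.
\end{itemize}
\end{example}

\end{document}
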